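\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\con}{\mathsf{con}}
\newcommand{\Sub}{\mathfrak{Sub}}

\begin{document}

\title{Minimal monoids generating varieties with universal subvariety lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev proved that every finite lattice embeds in the subvariety lattice of the monoid variety generated by the 6-element Brandt monoid.
We determine all lattices that embed there: they are the sublattices of direct products of countably many finite lattices.
In particular, the subvariety lattice of every locally finite variety of algebras is among them.
The same holds for two finitely based monoids of order six, which answers two questions of Gusev, and for a join of two Cross varieties.
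In each case we find an interval dual to a direct product of the subgroup lattices of symmetric groups of all degrees $n\ge4$.
We also show that the subvariety lattice of a variety of aperiodic monoids satisfying $x^2y\approx yx^2$ either is distributive or has such an interval.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{variety} is a class of algebras of one type defined by identities.
The subvarieties of a variety $\mathbb V$ form a lattice $\mathfrak L(\mathbb V)$.
One calls $\mathbb V$ \textit{locally finite} if its finitely generated members are finite, and \textit{finitely universal} if every finite lattice embeds in $\mathfrak L(\mathbb V)$.
A \textit{Cross variety} has a finite generator, a finite identity basis and finitely many subvarieties.
Unless stated otherwise, our varieties consist of monoids.

The first finitely universal varieties of monoids were found by Gusev and Lee~\cite{Gusev-Lee}.
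No monoid of order less than six generates one~\cite[Proposition~6.9]{Gusev-Li-Zhang}.
Gusev~\cite{Gusev-min} showed that the 6-element monoids
\begin{align*}
B_2^1&:=\langle a,b\mid aba=a,\ bab=b,\ a^2=b^2=0\rangle\cup\{1\},\\
A_2^1&:=\langle a,b\mid aba=a,\ bab=b^2=b,\ a^2=0\rangle\cup\{1\}
\end{align*}
generate finitely universal varieties $\mathbb B_2^1$ and $\mathbb A_2^1$, and that a join of two Cross varieties can be finitely universal.
Both $\mathbb B_2^1$ and $\mathbb A_2^1$ were already known to have uncountably many subvarieties~\cite{Jackson-Lee}.
These results suggest asking for all the sublattices, finite or not.

\begin{problem}
\label{prob:sublattices}
Which lattices embed in $\mathfrak L(\mathbb B_2^1)$, and which in $\mathfrak L(\mathbb A_2^1)$?
\end{problem}

The monoids $B_2^1$ and $A_2^1$ are the only non-finitely based monoids of order six~\cite{Lee-Li}.
Thus the two parts of the next problem are closely related.

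\begin{problem}[{\cite[Questions~1 and~2]{Gusev-min}}]
\label{prob:six}
\quad
\begin{itemize}
\item[(i)] Does any other monoid of order six generate a finitely universal variety?
\item[(ii)] How small can a finitely based generator of a finitely universal variety be?
\end{itemize}
\end{problem}

The closest result on Problem~\ref{prob:six} that we know is again due to Gusev~\cite{Gusev-small}.
He showed that the variety generated by the finitely based 6-element monoid
\[
\mathcal M:=\langle a,e\mid e^2=e,\ a^3=ae=0,\ ea^2=a^2\rangle\cup\{1\}
\]
has uncountably many subvarieties.
This does not by itself give finite universality.

We solve both problems.
Let $\Sub(G)$ be the subgroup lattice of a group $G$, let $S_n$ be the symmetric group of degree $n$, and put
\[
\mathfrak S:=\prod_{n\ge4}\Sub(S_n).
\]
We call a variety $\mathbb V$ \textit{$\mathfrak S$-universal} if some interval of $\mathfrak L(\mathbb V)$ is anti-isomorphic to $\mathfrak S$.
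Theorem~\ref{thm:main} gives two sufficient conditions for this property.
They hold for $B_2^1$, $A_2^1$, $\mathcal M$ and one more monoid of order six.
For each of these four monoids, a lattice embeds in the subvariety lattice if and only if it embeds in a direct product of countably many finite lattices.
No locally finite variety, of any type, admits more sublattices.

Theorem~\ref{thm:main} also applies to the joins considered in~\cite{Gusev-min}, and it removes a restriction imposed there on the groups involved.
Finally, it yields a dichotomy: a variety of aperiodic monoids satisfying $x^2y\approx yx^2$ is $\mathfrak S$-universal unless its subvariety lattice is distributive.

Section~\ref{sec:prelim} fixes notation and collects some elementary facts.
In Section~\ref{sec:main} we state Theorem~\ref{thm:main} and deduce the other results from it.
Its proof occupies Section~\ref{sec:proof}.
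The proof in~\cite{Gusev-min} identifies words that differ in the order of certain first occurrences of variables.
We identify words that differ by a renaming of variables.
Each step of a deduction can then be carried out by a substitution, and this lets us control infinitely many words at once.
Section~\ref{sec:problems} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

We use the basic facts of universal algebra as presented in~\cite{Burris-Sankappanavar}.

\subsection{Words, identities, and translations}

\textit{Words} are elements of the free monoid $\mathscr X^\ast$ on a countably infinite set $\mathscr X$ of \textit{variables}.
The set of variables of a word $\mathbf w$ is denoted by $\con(\mathbf w)$.
A variable is \textit{simple} in $\mathbf w$ if it occurs there once, and \textit{multiple} if it occurs more often.
A word without multiple variables is \textit{linear}.
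A \textit{block} of $\mathbf w$ is a maximal factor containing no simple variable of $\mathbf w$.
We write $\mathbf w_x$ and $\mathbf w_{\mathscr D}$ for the result of deleting from $\mathbf w$ a variable $x$ or a set $\mathscr D$ of variables.
The \textit{restriction} $\mathbf w(x,y,\dots)$ is obtained by deleting all variables except those listed.

A \textit{substitution} is an endomorphism of $\mathscr X^\ast$; it \textit{erases} the variables that it sends to the empty word~$1$.
Permutations of variables are regarded as substitutions.
A \textit{translation} is a map
\[
\tau\colon\mathbf w\mapsto\mathbf u\,\bar\tau(\mathbf w)\,\mathbf v,
\]
where $\mathbf u,\mathbf v$ are fixed words and $\bar\tau$ is a substitution.
All maps are composed from right to left.

When a variety $\mathbb V$ is fixed, we write $\mathbf u\sim\mathbf v$ if $\mathbb V$ satisfies $\mathbf u\approx\mathbf v$, and we call such words \textit{equivalent}.
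The fully invariant congruences on $\mathscr X^\ast$ are the equivalence relations stable under all translations.
Those containing $\sim$ form a lattice anti-isomorphic to $\mathfrak L(\mathbb V)$.
Reversing all words gives the \textit{dual} of an identity or a variety.
Dual varieties have isomorphic subvariety lattices.

Call a word \textit{sparse} if no variable occurs in it more than twice and no factor of length two occurs in it more than once.
The following observation is immediate.

\begin{lemma}
\label{lem:sparse}
Suppose that $\tau\mathbf w$ is sparse and that a variable $c$ occurs twice in $\mathbf w$.
Then $\bar\tau(c)$ is either empty or a variable.
In the latter case, the only occurrences of $\bar\tau(c)$ in $\tau\mathbf w$ are the images of the two occurrences of $c$.\qed
\end{lemma}

\subsection{Isoterms}

A word is an \textit{isoterm} for $\mathbb V$ if it is equivalent to no other word.
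Factors of isoterms are isoterms.
Let $M(\mathbf w)$ be the Rees quotient of $\mathscr X^\ast$ over the ideal of all words that are not factors of $\mathbf w$, and let $\mathbb M(\mathbf w)$ be the variety it generates.
Then $\mathbb M(\mathbf w)\subseteq\mathbb V$ if and only if $\mathbf w$ is an isoterm for $\mathbb V$~\cite[Lemma~3.3]{Jackson}.

If $xyx$ is an isoterm, then so are $x$ and $xy$.
In this case equivalent words have the same variables, and the same simple variables in the same order.
We need three standard identities:
\begin{align}
xyzxty&\approx yxzxty,\label{eq:ff}\\
xzytxy&\approx xzytyx,\label{eq:ss}\\
xzxyty&\approx xzyxty.\label{eq:fs}
\end{align}

\begin{lemma}
\label{lem:blocks}
Let $xyx$ be an isoterm for $\mathbb V$.
Suppose that every multiple variable of $\mathbf w$ occurs exactly twice, in two different blocks, and let $\mathbf w'\sim\mathbf w$.
Then $\mathbf w'$ is obtained from $\mathbf w$ by rearranging the blocks internally.
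Two occurrences in one block keep their order in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] both are first occurrences, the second ones lie in different blocks, and $\mathbb V$ violates~\eqref{eq:ff};
\item[\textup{(ii)}] both are second occurrences, the first ones lie in different blocks, and $\mathbb V$ violates~\eqref{eq:ss};
\item[\textup{(iii)}] one is a first occurrence, the other is a second occurrence, and $\mathbb V$ violates~\eqref{eq:fs}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be multiple in $\mathbf w$.
The simple variables $t$ with $\mathbf w(c,t)=ctc$ are exactly those with $\mathbf w'(c,t)=ctc$, and there is at least one of them.
They determine the two blocks containing $c$.
If the order were reversed in one of the three cases, we could restrict $\mathbf w\approx\mathbf w'$ to the two variables concerned and two suitable simple variables.
Up to renaming, this would give~\eqref{eq:ff}, \eqref{eq:ss} or~\eqref{eq:fs}, respectively.
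\end{proof}

\subsection{Lattices and permutations}

By the theorem of Pudl\'ak and T\r{u}ma~\cite{Pudlak-Tuma}, every finite lattice embeds in the lattice of partitions of a finite set.
Sending a partition of $\{1,\dots,n\}$ to the group of permutations preserving each of its classes embeds the partition lattice in $\Sub(S_n)$.
Hence every finite lattice embeds in $\Sub(S_n)$ for all large $n$.

A permutation $\nu\in S_d$ \textit{contains} a permutation $\nu'\in S_{d'}$ if some subsequence of $\nu(1),\dots,\nu(d)$ is ordered in the same way as $\nu'(1),\dots,\nu'(d')$.
There is an infinite set of permutations none of which contains another; see, for instance, \cite{Spielman-Bona}.

\section{Main results}
\label{sec:main}

\subsection{Two sufficient conditions}

For integers $j,k,\ell\ge0$ and a permutation $\pi$ of the appropriate degree, put
\begin{align*}
\mathbf a_{k,\ell}[\pi]&:=\biggl(\prod_{i=1}^k z_it_i\biggr)x\biggl(\prod_{i=1}^{k+\ell}z_{\pi(i)}\biggr)x\biggl(\prod_{i=k+1}^{k+\ell}t_iz_i\biggr),\\
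\mathbf c_{j,k,\ell}[\pi]&:=\biggl(\prod_{i=1}^j z_it_i\biggr)xyt\biggl(\prod_{i=j+1}^{j+k}z_it_i\biggr)x\biggl(\prod_{i=1}^{j+k+\ell}z_{\pi(i)}\biggr)y\biggl(\prod_{i=j+k+1}^{j+k+\ell}t_iz_i\biggr).
\end{align*}
These families go back to~\cite{Jackson,Gusev-Vernikov} and are used in~\cite{Gusev-distr,Gusev-min,Gusev-fin}.
We abbreviate their members to
\[
\mathbf a=\mathbf p\,x\,\mathbf r\,x\,\mathbf q
\quad\text{and}\quad
\mathbf c=\mathbf p\,xyt\,\mathbf p'\,x\,\mathbf r\,y\,\mathbf q,
\]
where $\mathbf p,\mathbf p',\mathbf r,\mathbf q$ stand for the bracketed products.
Put $\mathbf c':=\mathbf p\,yxt\,\mathbf p'\,x\,\mathbf r\,y\,\mathbf q$.
The shortest identity of the form $\mathbf c\approx\mathbf c'$ is
\begin{equation}
\label{eq:shortest}
xytxy\approx yxtxy.
\end{equation}
For $\mathbf a=\mathbf px\mathbf rx\mathbf q$ and any rearrangement $\mathbf r'$ of $\mathbf r$, we have
\begin{equation}
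\label{eq:insert}
\mathbf p\mathbf r'\mathbf q\sim\mathbf p\mathbf r\mathbf q\quad\Longrightarrow\quad\mathbf px\mathbf r'x\mathbf q\sim\mathbf a.
\end{equation}
Indeed, a translation can insert $x$ next to a simple variable or at an end of a word.

\begin{theorem}
\label{thm:main}
Let $xyx$ be an isoterm for a variety $\mathbb V$.
Then $\mathbb V$ is $\mathfrak S$-universal under either of the following conditions:
\begin{itemize}
\item[\textup{(A)}] for some word $\mathbf a=\mathbf px\mathbf rx\mathbf q$ as above with $\mathbf r\ne1$, every word equivalent to $\mathbf a$ has the form $\mathbf px\mathbf r'x\mathbf q$, where $\mathbf r'$ is a rearrangement of $\mathbf r$;
\item[\textup{(B)}] $\mathbb V$ violates some identity $\mathbf c\approx\mathbf c'$ as above and at least one of the identities~\eqref{eq:ss} and~\eqref{eq:fs}.
\end{itemize}
\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and turn to the consequences.

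\subsection{Sublattices}

\begin{theorem}
\label{thm:sublattices}
Let $\mathbb V$ be a locally finite $\mathfrak S$-universal variety.
The following are equivalent for a lattice $L$:
\begin{itemize}
\item[\textup{(i)}] $L$ embeds in $\mathfrak L(\mathbb V)$;
\item[\textup{(ii)}] $L$ embeds in $\mathfrak L(\mathbb W)$ for some locally finite variety $\mathbb W$ of algebras of some type;
\item[\textup{(iii)}] $L$ embeds in a direct product of countably many finite lattices.
\end{itemize}
Moreover, each lattice $\mathfrak L(\mathbb W)$ as in~\textup{(ii)} has an embedding in $\mathfrak L(\mathbb V)$ that preserves all non-empty joins and meets.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is folklore.
We recall the argument.
Let $F$ be the $\mathbb W$-free algebra of countably infinite rank, and let $F_k$ be the finite subalgebra generated by the first $k\ge1$ free generators.
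Restriction to $F_k$ preserves intersections of fully invariant congruences.
It also preserves their joins, because $F_k$ is a retract of $F$.
A congruence is determined by all its restrictions.
So $\mathfrak L(\mathbb W)$ embeds in the product of the duals of the congruence lattices of the $F_k$, and all non-empty joins and meets are preserved.

For (iii)$\Rightarrow$(i), let $L_1,L_2,\dots$ be finite lattices.
Choose $4\le n_1<n_2<\cdots$ so that the dual of $L_i$ embeds in $\Sub(S_{n_i})$.
Then the dual of $\prod_iL_i$ embeds in $\mathfrak S$, so $\prod_iL_i$ embeds in $\mathfrak L(\mathbb V)$.
This embedding is defined coordinatewise on finite lattices, so it preserves all non-empty joins and meets.
\end{proof}

In particular, a countable lattice embeds in $\mathfrak L(\mathbb V)$ if and only if it is residually finite.
The second half of the proof does not use local finiteness.
Thus every $\mathfrak S$-universal variety is finitely universal.
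It also has continuum many subvarieties, since $|\mathfrak S|=2^{\aleph_0}$.

\subsection{Minimal monoids}

The varieties generated by $M(xyxy)$, $M(xy^2x)$ and $M(x^2y^2)$ were shown to have uncountably many subvarieties in~\cite{Jackson-Lee}, \cite{Glasson} and~\cite{Gusev-small}, respectively.
Theorem~\ref{thm:main} gives more.

\begin{corollary}
\label{cor:short}
If one of the words $xyxy$, $xy^2x$ and $x^2y^2$ is an isoterm for $\mathbb V$, then $\mathbb V$ is $\mathfrak S$-universal.
\end{corollary}

\begin{proof}
If $xyxy$ or $xy^2x$ is an isoterm, then so is $xyx$, and the identity $xyxy\approx xy^2x$ fails.
Each of~\eqref{eq:ss} and~\eqref{eq:shortest} implies this identity, so (B) holds.

Let $x^2y^2$ be an isoterm.
Then $x^iy^j$ is an isoterm for all $i,j\le2$, and hence so is $xyx$.
Let $\mathbf v$ be equivalent to
\[
\mathbf a:=z_1t_1\,x\,z_1z_2\,x\,t_2z_2.
\]
Each variable occurs equally often in $\mathbf a$ and $\mathbf v$.
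Moreover, all occurrences of one variable precede all occurrences of another in $\mathbf v$ if and only if they do so in $\mathbf a$.
This gives $\mathbf v_x=\mathbf a_x$ and places both occurrences of $x$ between $t_1$ and $t_2$.
It also places the first $x$ before the second $z_1$, and the second $x$ after the first $z_2$.
Thus $\mathbf v=\mathbf a$, and (A) holds.
\end{proof}

Let $\mathcal P$ be the monoid of transformations of $\{0,1,2,3\}$ consisting of $1,a,a^2,c_0,c_1,c_2$, where $a(i)=\max(i-1,0)$ and $c_i$ is the constant map with value $i$.
Note that $a^3=c_0$.
Since $\mathcal P$ has no zero, it is neither isomorphic nor anti-isomorphic to $B_2^1$, $A_2^1$ or $\mathcal M$.

\begin{theorem}
\label{thm:six}
Each of the 6-element monoids $B_2^1$, $A_2^1$, $\mathcal M$ and $\mathcal P$ generates an $\mathfrak S$-universal variety.
Hence a lattice embeds in the subvariety lattice of any one of these varieties if and only if it embeds in a direct product of countably many finite lattices.
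\end{theorem}

\begin{proof}
The word $xytxy$ is an isoterm for $\mathbb B_2^1$, and $\mathbb B_2^1\subseteq\mathbb A_2^1$; see~\cite{Perkins} and~\cite[proof of Theorem~3]{Gusev-min}.
So, for both varieties, $xyx$ is an isoterm and the identities~\eqref{eq:ss} and~\eqref{eq:shortest} fail.
Thus (B) holds.

In both $\mathcal M$ and $\mathcal P$, the elements $1,a,a^2,a^3$ are distinct and $a^3=a^4$.
Hence any identity $x^2y^2\approx\mathbf v$ of either monoid has $\mathbf v$ a rearrangement of $x^2y^2$.
Suppose that $\mathbf v\ne x^2y^2$.
In $\mathcal M$, substitute $e$ for $x$ and $a$ for $y$.
The left side becomes $a^2\ne0$, while $\mathbf v$ has the factor $yx$ and becomes $0$.
In $\mathcal P$, substitute $a$ for $x$ and $c_2$ for $y$.
The left side becomes $c_0$, while $\mathbf v$ begins with $y$ or $xy$ and becomes $c_2$ or $c_1$.
So $x^2y^2$ is an isoterm for both varieties, and Corollary~\ref{cor:short} applies.

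A finite monoid generates a locally finite variety, so the last claim follows from Theorem~\ref{thm:sublattices}.
\end{proof}

Theorem~\ref{thm:six} solves Problem~\ref{prob:sublattices}.
The monoids $\mathcal M$ and $\mathcal P$ are finitely based~\cite{Lee-Li}, and smaller monoids do not generate finitely universal varieties~\cite{Gusev-Li-Zhang}.
This settles Problem~\ref{prob:six}.

\begin{corollary}
The least order of a finitely based monoid generating a finitely universal variety is six.\qed
\end{corollary}

\subsection{The join of two Cross varieties}

Let $\mathbb N$ be the variety defined by~\eqref{eq:ss}, \eqref{eq:fs} and
\[
x^2\approx x^3,\quad x^2y\approx yx^2,\quad xyxzx\approx x^2yz.
\]
By~\cite[Theorem~2]{Gusev-min}, the Cross varieties $\mathbb M(xzytxy)$ and $\mathbb N$ have a finitely universal join.
By~\cite[Corollary~1]{Gusev-min}, the join of $\mathbb M(xyx)$ with the variety $\mathbb G$ generated by a group $G$ of finite exponent is finitely universal if $G$ violates two particular identities.
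That hypothesis excludes some non-abelian groups, such as the quaternion group.

\begin{theorem}
\label{thm:join}
The variety $\mathbb M(xzytxy)\vee\mathbb N$ is $\mathfrak S$-universal.
So is $\mathbb M(xyx)\vee\mathbb G$ for every non-abelian group $G$.
In particular, the subvariety lattice of a join of two Cross varieties can contain a copy of the subvariety lattice of every locally finite variety.
\end{theorem}

\begin{proof}
The word $xyx$ is an isoterm for both joins.
The variety $\mathbb M(xzytxy)$ violates~\eqref{eq:ss}.
The variety $\mathbb N$ violates~\eqref{eq:shortest}, since its defining identities transform $xytxy$ only into $xytyx$ and back.
A group satisfying~\eqref{eq:ss} or~\eqref{eq:shortest} is abelian by cancellation.
So (B) holds for both joins.
The first join is generated by a finite monoid, so Theorem~\ref{thm:sublattices} gives the last claim.
\end{proof}

\subsection{Varieties with central squares}

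A variety is \textit{aperiodic} if it satisfies $x^n\approx x^{n+1}$ for some $n$.
The aperiodic varieties satisfying $x^2y\approx yx^2$ include $\mathbb M(xzytxy)\vee\mathbb N$ and its finitely universal subvariety $\mathbb C$ constructed in~\cite{Gusev-min}.

\begin{theorem}
\label{thm:dichotomy}
Let $\mathbb V$ be an aperiodic variety satisfying $x^2y\approx yx^2$.
Then either $\mathfrak L(\mathbb V)$ is distributive or $\mathbb V$ is $\mathfrak S$-universal.
\end{theorem}

The distributive case rests on the following part of Gusev's classification.

\begin{lemma}[{\cite[Theorem~1.1]{Gusev-distr}}]
\label{lem:distributive}
An aperiodic variety satisfying $x^2y\approx yx^2$ has a distributive subvariety lattice if it satisfies one of the following systems:
\begin{itemize}
\item[\textup{(i)}] all identities $\mathbf a\approx x^2\mathbf a_x$, all identities $\mathbf c\approx\mathbf c'$, and the duals of the latter;
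\item[\textup{(ii)}] the identities~\eqref{eq:ss} and~\eqref{eq:fs};
\item[\textup{(iii)}] the identities~\eqref{eq:ff} and~\eqref{eq:fs}.\qed
\end{itemize}
\end{lemma}

We need one more auxiliary result.
In its proof and in the proof of Theorem~\ref{thm:dichotomy} we use the following fact about an aperiodic variety with central squares:
\begin{itemize}
\item[($\ast$)] if $\mathbf u\sim\mathbf v$, the variable $x$ occurs exactly twice in $\mathbf u$, and $x^2$ is a factor of $\mathbf v$, then $\mathbf u\sim x^2\mathbf u_x$.
\end{itemize}
Indeed, if $x$ occurs more than twice in $\mathbf v$, then aperiodicity gives $x^2\approx x^3$, so the central factor $x^2$ absorbs all other occurrences of $x$.
In either case $\mathbf v\sim x^2\mathbf v_x\sim x^2\mathbf u_x$.

\begin{lemma}
\label{lem:A}
Let $\mathbb V$ be an aperiodic variety that satisfies $x^2y\approx yx^2$ and has $xyx$ as an isoterm.
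If $\mathbb V$ violates some identity $\mathbf a\approx x^2\mathbf a_x$, then \textup{(A)} holds.
\end{lemma}

\begin{proof}
Choose such a word $\mathbf a=\mathbf px\mathbf rx\mathbf q$ with $h:=|\mathbf r|$ minimal; then $h\ge1$.
By~($\ast$), no word equivalent to $\mathbf a$ has the factor $x^2$.
Let $\mathbf v\sim\mathbf a$.
By Lemma~\ref{lem:blocks}, $\mathbf v_x=\mathbf p\mathbf r'\mathbf q$ for a rearrangement $\mathbf r'$ of $\mathbf r$.

Some block of $\mathbf v$ contains $x$ at least twice.
Otherwise $\mathbf v$ would be the image of $\mathbf v(x,t_1,\dots,t_h)$ under a translation whose substitution fixes $x$.
This restriction is equivalent to $\mathbf a(x,t_1,\dots,t_h)$, which has the factor $x^2$.
So $\mathbf v$ would be equivalent to a word with that factor.

Let $x\mathbf sx$ be a factor of a block of $\mathbf v$, with $x\notin\con(\mathbf s)$.
The word $\mathbf s$ is linear, and each of its variables also occurs outside this factor.
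If $|\mathbf s|<h$, then the minimality of $h$ allows us to replace $x\mathbf sx$ by $x^2\mathbf s$, which is impossible.
It follows that some block of $\mathbf v$ equals $x\mathbf sx$ with $|\mathbf s|=h$.

Suppose that this is the block corresponding to $\mathbf r'$, as it must be if $h\ge2$.
Then $\mathbf v=\tau(\mathbf px\mathbf r'x\mathbf q)$, where the translation $\tau$ inserts any remaining occurrences of $x$ next to simple variables or at the ends.
By~\eqref{eq:insert}, $\mathbf a\sim\tau\mathbf a\sim\tau^2\mathbf a$.
If $\tau$ inserted anything, then $\tau^2\mathbf a$ would have the factor $x^2$.
Therefore $\mathbf v=\mathbf px\mathbf r'x\mathbf q$.
This proves (A) when $h\ge2$.

Let $h=1$.
By duality we may assume that $\mathbf a=ztxzx$.
We have shown that each word equivalent to $\mathbf a$ either equals $\mathbf a$ or begins with $xzxt$.
Let
\[
\mathbf v\sim z_1t_1z_2t_2\,x\,z_1z_2\,x.
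\]
If $\mathbf v(x,z_1,t_1)$ began with $xz_1xt_1$, then $\mathbf v(x,z_2,t_2)$ would begin with $x^2$, which is impossible.
Hence $\mathbf v(x,z_1,t_1)=z_1t_1xz_1x$.
No simple variable separates the two occurrences of $x$, so both lie in the last block of $\mathbf v$.
Then $\mathbf v(x,z_2,t_2)$ does not begin with $x$, and so it equals $z_2t_2xz_2x$.
Thus (A) holds for the displayed word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose first that $xyx$ is not an isoterm.
If $x$ is not an isoterm either, then $\mathbb V$ satisfies $x\approx x^2$ and is commutative.
Otherwise $xyx\sim x^iyx^j$ with $i\ge2$ or $j\ge2$, and ($\ast$) applies.
In both cases $\mathbb V$ satisfies $xyx\approx x^2y\approx yx^2$, hence~\eqref{eq:ss} and~\eqref{eq:fs}.
So $\mathfrak L(\mathbb V)$ is distributive by Lemma~\ref{lem:distributive}.

Now let $xyx$ be an isoterm, and suppose that $\mathfrak L(\mathbb V)$ is not distributive.
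Then $\mathbb V$ satisfies none of the systems in Lemma~\ref{lem:distributive}.
If some identity $\mathbf a\approx x^2\mathbf a_x$ fails, then (A) holds by Lemma~\ref{lem:A}.
Otherwise, up to duality, some identity $\mathbf c\approx\mathbf c'$ fails.
Since system~(ii) also fails, (B) holds.
In both cases Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $\sigma\in S_n$ act on words by sending $x_i$ to $x_{\sigma(i)}$ for $1\le i\le n$ and fixing all other variables.
We call a sequence of words $\mathbf w_4,\mathbf w_5,\dots$ \textit{rigid} for $\mathbb V$ if the following hold for all $m,n\ge4$:
\begin{itemize}
\item[(R1)] each of $x_1,\dots,x_n$ occurs twice in $\mathbf w_n$, and the words $\sigma\mathbf w_n$ with $\sigma\in S_n$ are pairwise inequivalent;
\item[(R2)] every word equivalent to $\mathbf w_n$ is sparse;
\item[(R3)] if $\tau$ is a translation with $\tau\mathbf w_n\sim\mathbf w_m$, then either $\tau\sigma\mathbf w_n=\tau\mathbf w_n$ for all $\sigma\in S_n$, or $m=n$ and $\bar\tau$ fixes $x_1,\dots,x_n$.
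\end{itemize}
Theorem~\ref{thm:main} follows at once from the next three propositions.

\begin{proposition}
\label{prop:rigid}
A variety that has a rigid sequence is $\mathfrak S$-universal.
\end{proposition}

\begin{proposition}
\label{prop:A}
If $xyx$ is an isoterm for $\mathbb V$ and \textup{(A)} holds, then $\mathbb V$ has a rigid sequence.
\end{proposition}

\begin{proposition}
\label{prop:B}
If $xyx$ is an isoterm for $\mathbb V$ and \textup{(B)} holds, then $\mathbb V$ has a rigid sequence.
\end{proposition}

Renamings of variables are a classical source of subgroup lattices inside lattices of semigroup varieties; see the survey~\cite{Shevrin-Vernikov-Volkov}.
For monoids one must also control the identities obtained by erasing variables.
Condition (R3) does this.

\subsection{Proof of Proposition~\ref{prop:rigid}}

Fix a rigid sequence.
Let $\mathscr K_n$ be the set of words equivalent to $\gamma\mathbf w_n$ for some $\gamma\in S_n$, and let $\mathscr K$ be the union of all $\mathscr K_n$.
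All words in $\mathscr K$ are sparse.

\begin{lemma}
\label{lem:alternative}
Let $\tau\mathbf w_n\in\mathscr K_m$.
If $\bar\tau$ erases all but at most one of $x_1,\dots,x_n$, then $\tau\sigma\mathbf w_n=\tau\mathbf w_n$ for all $\sigma\in S_n$.
Otherwise $m=n$, the substitution $\bar\tau$ agrees on $x_1,\dots,x_n$ with some $\gamma\in S_n$, and $\tau\sigma\mathbf w_n\sim\gamma\sigma\mathbf w_n$ for all $\sigma\in S_n$.
\end{lemma}

\begin{proof}
Choose $\gamma\in S_m$ with $\tau\mathbf w_n\sim\gamma\mathbf w_m$ and apply (R3) to $\gamma^{-1}\tau$.
If at most one $x_i$ survives, then the first alternative of (R3) must hold.
If two survive, then their images are distinct variables by Lemma~\ref{lem:sparse}.
Transposing them changes the word, so the second alternative holds.
By Lemma~\ref{lem:sparse} again,
\[
\tau\sigma\mathbf w_n=\gamma\sigma\gamma^{-1}\tau\mathbf w_n\sim\gamma\sigma\mathbf w_n.\qedhere
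\]
\end{proof}

Call a translation $\rho$ a \textit{test} for a word $\mathbf u$ if $\rho\mathbf u\in\mathscr K$.
Write $\mathbf u\equiv\mathbf v$ if $\mathbf u$ and $\mathbf v$ have the same tests and $\rho\mathbf u\sim\rho\mathbf v$ for each of these tests $\rho$.
The relation $\equiv$ is a fully invariant congruence containing $\sim$.
A word in $\mathscr K$ has the same class under $\equiv$ and under $\sim$.

For $H=(H_n)_{n\ge4}\in\mathfrak S$, an \textit{$H$-move} is a pair $(\tau\mathbf w_n,\tau\sigma\mathbf w_n)$, where $\tau$ is a translation and $\sigma\in H_n$.
The reverse of an $H$-move is an $H$-move.
Let $\Theta_H$ be the equivalence relation generated by $\equiv$ and all $H$-moves.
It is the least fully invariant congruence containing $\equiv$ and all pairs $(\mathbf w_n,\sigma\mathbf w_n)$ with $\sigma\in H_n$.
Write $\Omega$ for $\Theta_H$ when $H_n=S_n$ for all $n$.
We show that $H\mapsto\Theta_H$ is an isomorphism from $\mathfrak S$ onto the interval $[\equiv,\Omega]$ of the lattice of fully invariant congruences.

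\subsubsection*{The mapping is an order embedding}

By Lemma~\ref{lem:alternative} and (R1), an $H$-move that starts at a word equivalent to $\gamma\mathbf w_n$ ends at a word equivalent to $\gamma\sigma\mathbf w_n$ for some $\sigma\in H_n$.
Hence the $\Theta_H$-class of $\mathbf w_n$ consists of the words equivalent to $\gamma\mathbf w_n$ with $\gamma\in H_n$.
By (R1), $\Theta_H\subseteq\Theta_{H'}$ if and only if $H\le H'$.
We also see that each $\mathscr K_n$ is an $\Omega$-class.
Therefore $\Omega$-related words have the same tests.

\subsubsection*{The mapping is surjective}

Let $\Theta\in[\equiv,\Omega]$.
The sets
\[
H_n:=\{\sigma\in S_n\mid\mathbf w_n\mathrel\Theta\sigma\mathbf w_n\}
\]
are subgroups, and $\Theta_H\subseteq\Theta$.
Given $\mathbf u\mathrel\Theta\mathbf v$, we must prove that $\mathbf u\mathrel{\Theta_H}\mathbf v$.

Words with the same tests have the same variables.
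Indeed, consider the translation that sends $y$ to $y^3$, erases all other variables and multiplies by $\mathbf w_4$.
It is a test exactly for the words not containing $y$.

Let $\mathscr D$ be the set of variables of $\mathbf u$ erased by all its tests, and put $\mathbf d:=\prod_{d\in\mathscr D}d^3$.
Any test for $\mathbf u_{\mathscr D}\mathbf d$ also erases $\mathscr D$, because the words in $\mathscr K$ are sparse.
Hence $\mathbf u\equiv\mathbf u_{\mathscr D}\mathbf d$, and likewise $\mathbf v\equiv\mathbf v_{\mathscr D}\mathbf d$.
It therefore suffices to treat the pair $\mathbf u_{\mathscr D}\mathrel\Theta\mathbf v_{\mathscr D}$.
Every test for $\mathbf u$ is a test for $\mathbf u_{\mathscr D}$, so we may assume that $\mathscr D$ is empty.

Let $\mathscr C$ be the $\Omega$-class of $\mathbf u$.
From now on, a test means a test for the words of $\mathscr C$.
Each variable of these words survives some test, so it occurs at most twice in each of them.

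A \textit{presentation} of $\mathbf s\in\mathscr C$ is a pair $(\tau,n)$ such that $\tau\mathbf w_n\equiv\mathbf s$ and, for some test $\rho$, the substitution $\bar\rho\bar\tau$ erases none of $x_1,\dots,x_n$.
Its \textit{cells} are the sets $\mathscr B_i:=\con(\bar\tau(x_i))$ for $1\le i\le n$.
The words $\bar\tau(x_i)$ are linear, and the cells are non-empty and pairwise disjoint.
The variables of $\mathscr B_i$ occur in $\tau\mathbf w_n$ only inside the two images of $x_i$.
We call the sequence $(\mathscr B_1,\dots,\mathscr B_n)$ the \textit{list} of the presentation, and the unordered set of cells its \textit{site}.

For any test $\rho$, the word $\bar\rho\bar\tau(x_i)$ has length at most one by Lemma~\ref{lem:sparse}.
It therefore depends only on $\rho$ and the set $\mathscr B_i$, and we denote it by $\rho[\mathscr B_i]$.
We say that $\rho$ \textit{detects} the site if $\rho[\mathscr B_i]\ne1$ for at least two cells.
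Each site is detected by some test.
Lemma~\ref{lem:alternative} gives:
\begin{itemize}
\item[(D1)] if $\rho$ detects the site, then there is $\gamma\in S_n$ with $\rho\mathbf s\sim\gamma\mathbf w_n$ and $\rho[\mathscr B_i]=\gamma x_i$ for all $i$;
\item[(D2)] if $\rho$ does not detect the site, then $\rho\tau\sigma\mathbf w_n\sim\rho\mathbf s$ for all $\sigma\in S_n$.
\end{itemize}

For $\sigma\in S_n$, define a substitution $\psi_\sigma$ as follows.
For each $i$, it sends one chosen variable of $\mathscr B_i$ to $\bar\tau(x_{\sigma(i)})$ and erases the rest of $\mathscr B_i$.
It fixes all variables outside the cells.
Then
\begin{equation}
\label{eq:psi}
\psi_\sigma\mathbf s\equiv\psi_\sigma\tau\mathbf w_n=\tau\sigma\mathbf w_n\in\mathscr C.
\end{equation}

\begin{lemma}
\label{lem:twins}
Let $\mathscr B_i$ be a cell of a presentation of $\mathbf s$, and let $y\in\mathscr B_i$.
A variable $y'\ne y$ of $\mathbf s$ belongs to $\mathscr B_i$ if and only if the transposition $\theta$ of $y$ and $y'$ satisfies $\theta\mathbf s\equiv\mathbf s$.
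\end{lemma}

\begin{proof}
We may assume that $\mathbf s=\tau\mathbf w_n$.
Let $y'\in\mathscr B_i$.
Then $\theta$ only rearranges the two copies of $\bar\tau(x_i)$.
A translation that sends $\mathbf s$ or $\theta\mathbf s$ into $\mathscr K$ sends this repeated factor to a word of length at most one.
So it sends $\mathbf s$ and $\theta\mathbf s$ to the same word.
Hence $\theta\mathbf s\equiv\mathbf s$.

Conversely, suppose that $\theta\mathbf s\equiv\mathbf s$ and $y'\notin\mathscr B_i$.
Take a test $\rho$ that detects the site.
By the first paragraph, we may compose it with a transposition inside $\mathscr B_i$ and so assume that $\bar\rho(y)\ne1$.
Since $\rho\theta\mathbf s\sim\rho\mathbf s$, the translation $\rho\theta$ is a test.
It agrees with $\rho$ on at least $n-2\ge2$ cells, so it detects the site.
By (D1) and (R1), $(\rho\theta)[\mathscr B_i]=\rho[\mathscr B_i]$, that is, $\bar\rho(y')=\bar\rho(y)$.
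This variable then occurs at least three times in the sparse word $\rho\mathbf s$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:disjoint}
If two presentations of $\mathbf s$ have different sites, then every cell of one is disjoint from every cell of the other.
\end{lemma}

\begin{proof}
Let the presentations be $(\tau,n)$ and $(\tau',m)$, with cells $\mathscr B_i$ and $\mathscr B'_j$.
By Lemma~\ref{lem:twins}, any two of these cells are equal or disjoint.
If the claim fails, then by symmetry we may assume that $\mathscr B_i=\mathscr B'_j$ for some $i,j$, while some $\mathscr B_k$ is not a cell of $(\tau',m)$.

Let $\psi:=\psi_\sigma$ be defined from $(\tau,n)$ and the transposition $\sigma$ of $i$ and $k$.
Let $\rho$ be a test detecting the site of $(\tau',m)$.
By~\eqref{eq:psi}, $\rho\psi$ is a test.
For $\ell\ne j$, the substitution $\psi$ sends $\bar\tau'(x_\ell)$ to a rearrangement of itself.
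Hence $(\rho\psi)[\mathscr B'_\ell]=\rho[\mathscr B'_\ell]$ for all $\ell\ne j$.
So $\rho\psi$ detects the site of $(\tau',m)$.
Two permutations cannot differ at exactly one point, so by (D1) the equality also holds for $\ell=j$.
It then reads $\rho[\mathscr B_k]=\rho[\mathscr B_i]$.
This variable occurs four times in the sparse word $\rho\tau\mathbf w_n$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:transport}
Let $(\tau,n)$ be a presentation of $\mathbf s$ with list $(\mathscr B_1,\dots,\mathscr B_n)$, and let $\sigma\in S_n$.
Then $\tau\sigma\mathbf w_n$ has a presentation with list $(\mathscr B_{\sigma(1)},\dots,\mathscr B_{\sigma(n)})$.
For each presentation of $\mathbf s$ with a different site, $\tau\sigma\mathbf w_n$ has a presentation with the same list.
\end{lemma}

\begin{proof}
For the first claim, take $(\tau\sigma,n)$.
Let $(\tau',m)$ be a presentation of $\mathbf s$ with a different site.
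By~\eqref{eq:psi}, $\psi_\sigma\tau'\mathbf w_m\equiv\tau\sigma\mathbf w_n$.
By Lemma~\ref{lem:disjoint}, $\psi_\sigma$ fixes all variables in the cells of $(\tau',m)$.
Hence $(\psi_\sigma\tau',m)$ is the required presentation.
\end{proof}

We can now finish the proof.
Suppose that $\tau\mathbf w_n\in\mathscr C$ and that $(\tau,n)$ is not a presentation of this word.
Then $\tau\sigma\mathbf w_n\equiv\tau\mathbf w_n$ for all $\sigma\in S_n$ by Lemma~\ref{lem:alternative}.
So any two words of $\mathscr C$ are connected by $\equiv$-steps and by moves that come from presentations.
By Lemma~\ref{lem:transport}, all words of $\mathscr C$ have the same sites, and clearly there are finitely many.
By (D2), a test that detects no site sends all words of $\mathscr C$ to equivalent words.

For each site, choose presentations of $\mathbf u$ and $\mathbf v$ with that site.
Their lists have the form $(\mathscr B_1,\dots,\mathscr B_n)$ and $(\mathscr B_{\sigma(1)},\dots,\mathscr B_{\sigma(n)})$ for some $\sigma\in S_n$.
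Apply a test detecting the site to $\mathbf u\mathrel\Theta\mathbf v$.
By (D1) we get $\gamma\mathbf w_n\mathrel\Theta\gamma\sigma\mathbf w_n$ for some $\gamma\in S_n$, and so $\sigma\in H_n$.

Starting from $\mathbf u$, perform these $H$-moves at the sites one after another, as Lemma~\ref{lem:transport} allows.
We reach a word $\mathbf u'\mathrel{\Theta_H}\mathbf u$ that has, at every site, a presentation with the list chosen for $\mathbf v$.
By (D1), each test that detects a site sends $\mathbf u'$ and $\mathbf v$ to equivalent words.
We have seen that the remaining tests do so too.
Thus $\mathbf u'\equiv\mathbf v$, and $\mathbf u\mathrel{\Theta_H}\mathbf v$.
Proposition~\ref{prop:rigid} is proved.\qed

\subsection{Proof of Proposition~\ref{prop:A}}

We arrange the variables $x_i$ in a chain, each interlocking with the next.
Chains of this kind were used for other purposes in~\cite{Jackson-Lee} and in~\cite[proof of Proposition~4.1]{Gusev-fin}.

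Let $\mathbf a=\mathbf px\mathbf rx\mathbf q$ be as in (A), and put $h:=|\mathbf r|$.
For $0\le j\le n+7$, let $(\mathbf p_j,\mathbf r_j,\mathbf q_j)$ be a copy of $(\mathbf p,\mathbf r,\mathbf q)$ in new variables.
Put $\mathbf e:=\mathbf r_{n+1}\mathbf r_{n+2}\mathbf r_{n+3}$ and $\mathbf f:=\mathbf r_{n+4}\cdots\mathbf r_{n+7}$, and define
\[
\mathbf w_n:=\mathbf p_{n+7}\cdots\mathbf p_1\mathbf p_0\cdot x_0\,\mathbf e\biggl(\prod_{i=0}^n x_{i+1}\mathbf r_ix_i\biggr)\mathbf f\,x_{n+1}\cdot\mathbf q_0\mathbf q_1\cdots\mathbf q_{n+7}.
\]
The factor between the two dots is the \textit{middle block}.
The variables $x_0,\dots,x_{n+1}$, which occur twice in it, are called \textit{local}.
Every other multiple variable has one occurrence in the middle block and an \textit{outer} occurrence that forms a block by itself.

The \textit{span} of a variable occurring twice is the factor strictly between its occurrences.
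In $\mathbf w_n$, the spans of $x_0$, of $x_i$ with $1\le i\le n$, and of $x_{n+1}$ are
\[
\mathbf e\,x_1\mathbf r_0,\qquad \mathbf r_{i-1}x_{i-1}x_{i+1}\mathbf r_i,\qquad \mathbf r_nx_n\mathbf f.
\]
Their lengths are $4h+1$, $2h+2$ and $5h+1$.
We say that $x_i$ \textit{encloses} $\mathbf r_j$ if its span contains all variables of $\mathbf r_j$.

\begin{lemma}
\label{lem:classA}
Let $\mathbf w'\sim\mathbf w_n$.
Then $\mathbf w'$ is obtained from $\mathbf w_n$ by rearranging the middle block, and each $x_i$ encloses the same words $\mathbf r_j$ in $\mathbf w'$ as in $\mathbf w_n$.
Moreover, the span of $x_i$ in $\mathbf w'$ contains every variable of its span in $\mathbf w_n$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:blocks} applies once the local variables are deleted.
Suppose that $x_i$ encloses $\mathbf r_j$ in $\mathbf w_n$.
The restriction of $\mathbf w_n$ to $x_i$ and the $j$th copy is $\mathbf a$, up to renaming.
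By (A), $x_i$ occurs twice in $\mathbf w'$ and encloses $\mathbf r_j$ there.
Its span contains no simple variable, since $xyx$ is an isoterm.
So both its occurrences lie in the middle block.

Conversely, suppose that $x_i$ encloses $\mathbf r_j$ in $\mathbf w'$.
By~\eqref{eq:insert}, the corresponding restriction of $\mathbf w'$ is equivalent to $\mathbf a$, up to renaming.
Hence so is that of $\mathbf w_n$, and by (A) the variable $x_i$ encloses $\mathbf r_j$ in $\mathbf w_n$.

Finally, $x_i$ and $x_{i+1}$ both enclose $\mathbf r_i$, and each encloses a copy of $\mathbf r$ that the other does not.
So their spans in $\mathbf w'$ overlap, and neither contains the other.
Hence each span contains an occurrence of the other variable.
\end{proof}

Distinct local variables enclose distinct sets of copies, so Lemma~\ref{lem:classA} gives (R1).
Suppose that a factor $cd$ occurs twice in a word $\mathbf w'\sim\mathbf w_n$.
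Then $c\ne d$, and neither variable has an occurrence forming a block by itself.
So both are local and enclose the same copies, which is impossible.
This gives (R2).

To prove (R3), let $\mathbf w':=\tau\mathbf w_n\sim\mathbf w_m$.
If $\bar\tau$ erases $x_1,\dots,x_n$, then the first alternative of (R3) holds.
Assume that it does not erase them all.

We use Lemma~\ref{lem:sparse} throughout.
The span of a local variable consists of multiple variables.
So a local variable that is not erased goes to a local variable, and its span is mapped onto the span of the image with no increase in length.

Suppose that $1\le i\le n$ and $\bar\tau(x_i)=x_j$.
The span of $x_j$ in $\mathbf w'$ has length at most $2h+2<4h+1$.
By Lemma~\ref{lem:classA}, $1\le j\le m$ and the length is exactly $2h+2$.
Thus nothing in the span of $x_i$ is erased, and the only local variables in the span of $x_j$ are $x_{j-1}$ and $x_{j+1}$.
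It follows that
\[
\{\bar\tau(x_{i-1}),\bar\tau(x_{i+1})\}=\{x_{j-1},x_{j+1}\}
\]
and that the variables of $\mathbf r_{i-1}\mathbf r_i$ go to non-local multiple variables.
Repeating this argument along the chain, we see that it applies to every $i$ with $1\le i\le n$.
Therefore $\bar\tau(x_0),\dots,\bar\tau(x_{n+1})$ are consecutive local variables, in increasing or decreasing order of indices.

Suppose that $\bar\tau(x_0)=x_j$ with $1\le j\le m$.
The span of $x_j$ contains two local variables and equals $\bar\tau(\mathbf e\,x_1\mathbf r_0)$.
Hence some variable $c$ of $\mathbf e$ goes to a local variable.
Let $c_0$ be the corresponding variable of $\mathbf r_0$.
By the order of the factors $\mathbf p_k$ and $\mathbf q_k$, the outer occurrence of $c_0$ lies in the span of $c$.
Its other occurrence lies in the span of $x_0$.
So both occurrences of $\bar\tau(c_0)$ lie in the middle block of $\mathbf w'$, although $\bar\tau(c_0)$ is not local.
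This contradiction shows that $\bar\tau(x_0)\in\{x_0,x_{m+1}\}$.

The same argument, with $\mathbf f$ and $\mathbf r_n$, shows that $\bar\tau(x_{n+1})\in\{x_0,x_{m+1}\}$.
Hence $m=n$.
The span of $x_0$ in $\mathbf w_n$ is shorter than the span of $x_{n+1}$ in $\mathbf w'$, so $\bar\tau(x_0)=x_0$.
Thus $\bar\tau$ fixes every $x_i$, and (R3) holds.\qed

\subsection{Proof of Proposition~\ref{prop:B}}

Let $\mathbb V$ violate $\mathbf c\approx\mathbf c'$, where $\mathbf c=\mathbf p\,xyt\,\mathbf p'x\mathbf ry\mathbf q$.
Then it also violates~\eqref{eq:ff}, which implies $\mathbf c\approx\mathbf c'$.
Fix permutations $\nu_4,\nu_5,\dots$ none of which contains another.
For $n\ge4$, let $d$ be the degree of $\nu_n$ and, using new variables, put
\begin{align*}
\mathbf d_n&:=x_1y_1x_2y_2\cdots x_{n-1}y_{n-1}x_n,\\
\mathbf h_n&:=a\,a'\,\mathbf d_n\,b'\,b,\\
\mathbf e_n&:=u'\,a\,u''\,b\,u_{\nu_n(1)}\cdots u_{\nu_n(d)}\,\mathbf r.
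\end{align*}
The use of $a$ and $b$ to tie one block to another follows the construction of the words $\mathbf w_\xi$ in~\cite{Gusev-min}.

Form three further words:
\begin{itemize}
\item $\tilde{\mathbf e}_n$ is obtained from $\mathbf e_n$ by inserting new variables $v_0,\dots,v_g$, one before each variable and one at the end;
\item $\mathbf f_n$ is obtained from $u'u''u_1\cdots u_d$ by inserting a new variable after each variable;
\item $\mathbf g_n$ is obtained from $a'b'v_0\cdots v_g$ by inserting a new variable before each variable.
\end{itemize}
Define
\[
\mathbf w_n:=\mathbf f_n\,\mathbf p\cdot\mathbf h_n\cdot t\,\mathbf p'\cdot x_1\cdots x_n\,\tilde{\mathbf e}_n\,y_1\cdots y_{n-1}\cdot\mathbf q\,\mathbf g_n.
\]
Every multiple variable occurs twice, in different blocks.
Only two blocks have more than one variable: $\mathbf h_n$ and the \textit{long block} $x_1\cdots x_n\,\tilde{\mathbf e}_n\,y_1\cdots y_{n-1}$.
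Each multiple variable other than $a$, $b$, the $x_i$ and the $y_j$ has an occurrence forming a block by itself.

Let $\mathbf e_n^\circ$ be obtained from $\mathbf e_n$ by deleting the variables of $\mathbf q$.
It lists the second occurrences in $\tilde{\mathbf e}_n$.

\begin{lemma}
\label{lem:classB}
Let $\mathbf w'\sim\mathbf w_n$.
Then $\mathbf w'$ is obtained from $\mathbf w_n$ by rearranging the long block.
The second occurrences in this block of $\mathbf w'$ are those of $x_1,\dots,x_n$ in some order, then those listed in $\mathbf e_n^\circ$ in that order, and then those of $y_1,\dots,y_{n-1}$ in some order.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, only $\mathbf h_n$ and the long block can be rearranged.
Consider two consecutive variables of a word $x_i\,\mathbf e_n^\circ\,y_j$.
Their first occurrences lie in different blocks of $\mathbf w_n$.
Their second occurrences are separated by the first occurrence of some $v_k$.
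Since~\eqref{eq:ss} or~\eqref{eq:fs} fails, Lemma~\ref{lem:blocks}(ii) or~(iii) shows that the second occurrences keep their order.
This proves the last assertion.

It remains to show that $\mathbf h_n$ is unchanged.
The pairs $aa'$, $a'x_1$, $x_nb'$ and $b'b$ keep their order by Lemma~\ref{lem:blocks}(i).
Now restrict $\mathbf w_n\approx\mathbf w'$ to $x_i$, $y_j$ and the variables of $\mathbf p\,t\,\mathbf p'\mathbf q$.
Up to renaming, the left side is $\mathbf c$ or $\mathbf c'$.
The last block containing $x_i$ on the right side is a rearrangement of $x_i\mathbf ry_j$.
In it the second occurrences keep their order, as just shown, and the first occurrences keep theirs by Lemma~\ref{lem:blocks}(i).

If~\eqref{eq:fs} fails, then this block equals $x_i\mathbf ry_j$ by Lemma~\ref{lem:blocks}(iii).
If~\eqref{eq:fs} holds, then it can be used to transform the block into $x_i\mathbf ry_j$.
In either case, a change in the order of the first occurrences of $x_i$ and $y_j$ would yield $\mathbf c\approx\mathbf c'$.
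Hence there is no such change.
\end{proof}

Since $\mathbf h_n$ is unchanged in equivalent words, (R1) holds.
Lemma~\ref{lem:classB} also has the following consequence for a word $\mathbf w'\sim\mathbf w_n$:
\begin{itemize}
\item[($\dagger$)] if two multiple variables have adjacent first occurrences and their second occurrences lie in one block, then they are $x_i$ and $y_j$ for some $i,j$.
\end{itemize}
The second occurrences of $x_i$ and $y_j$ are not adjacent in $\mathbf w'$.
So no factor of length two is repeated, and (R2) holds.

To prove (R3), let $\mathbf w':=\tau\mathbf w_n\sim\mathbf w_m$.
We again use Lemma~\ref{lem:sparse} throughout.
If $\bar\tau(\mathbf d_n)$ has length at most one, then $\tau\sigma\mathbf w_n=\tau\mathbf w_n$ for all $\sigma\in S_n$.
Assume that it is longer.

The image of the long block of $\mathbf w_n$ contains no simple variable of $\mathbf w'$, so it lies in one block.
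By ($\dagger$), $\bar\tau(\mathbf d_n)$ is a factor of $\mathbf d_m$, and it contains some $x_i$ and some $y_j$.
By Lemma~\ref{lem:classB}, the image of the long block therefore contains all second occurrences listed in $\mathbf e_m^\circ$.
They are images of second occurrences, and not of those of the variables of $\mathbf d_n$.
Thus $\mathbf e_m^\circ$ is a subsequence of $\bar\tau(\mathbf e_n^\circ)$.

Each word $\mathbf e_k^\circ$ consists of a prefix of length four, a rearrangement of the variables $u_i$ given by $\nu_k$, and a suffix whose length does not depend on $k$.
Counting from both ends, we see that the variables $u_i$ of $\mathbf e_m^\circ$ are images of variables $u_i$ of $\mathbf e_n^\circ$.
The translation also preserves the order of their first occurrences, which is the order of their indices.
Hence $\nu_n$ contains $\nu_m$, and so $m=n$.

Now $\bar\tau$ must fix every variable of $\mathbf e_n^\circ$, and in particular $a$ and $b$.
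The block $\mathbf h_n$ begins with the first $a$ and ends with the first $b$, so $\bar\tau(\mathbf h_n)=\mathbf h_n$.
Each variable of $\mathbf h_n$ has an image of length at most one, so all of them are fixed.
This proves (R3), and with it Proposition~\ref{prop:B} and Theorem~\ref{thm:main}.\qed

\section{Some open problems}
\label{sec:problems}

\subsection{Monoids of order six}

Theorem~\ref{thm:six} lists four monoids of order six, and the duals of $\mathcal M$ and $\mathcal P$ have the same properties.
We have not proved that this list is complete.
In particular, Theorem~\ref{thm:main} says nothing about monoids for which $xyx$ is not an isoterm.

\begin{question}
Which monoids of order six generate finitely universal varieties?
Are all these varieties $\mathfrak S$-universal?
\end{question}

\subsection{Intervals}

We have described the sublattices of $\mathfrak L(\mathbb B_2^1)$, but not its intervals.
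By Cayley's theorem, every direct product of countably many intervals in subgroup lattices of finite groups is isomorphic to an interval of $\mathfrak S$.
The duals of all such products are therefore intervals of $\mathfrak L(\mathbb B_2^1)$.

In the other direction, consider a finite interval in the subvariety lattice of a locally finite variety.
For large $k$, the restriction map in the proof of Theorem~\ref{thm:sublattices} identifies its dual with an interval in the lattice of fully invariant congruences of $F_k$.
This dual is then the congruence lattice of a finite algebra, since such lattices are closed under taking intervals; see~\cite{DeMeo}.
A finite lattice that is not the congruence lattice of a finite algebra has recently been announced~\cite{OpenAI}.
Granted that result, not every finite lattice is an interval of $\mathfrak L(\mathbb B_2^1)$.
The strongest possible statement about intervals is the following, which we could not decide.

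\begin{question}
Is the subvariety lattice of every locally finite variety of algebras isomorphic to an interval of $\mathfrak L(\mathbb B_2^1)$?
\end{question}

\end{document}
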